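\documentclass{amsart}

\usepackage{amsmath,amssymb}
\def\b{\mathbb }
\def\phi{\varphi }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The radial product formula for the Dunkl kernel]
{The radial product formula for the Dunkl kernel via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of R\"osler states that for non-negative multiplicities, the spherical
means of Dunkl theory are represented by probability measures which are carried by
a finite union of balls. This yields a positive radial product formula for the
Dunkl kernel. We give a short proof of the complete theorem. Its main step consists
of the chain rule and one integration by parts, and it delivers positivity and
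support simultaneously. Spherical harmonics, addition theorems, the heat kernel and
the wave equation are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The mean of a plane wave over a Euclidean sphere is its value at the center times a
Bessel function. This product formula has a counterpart for the Dunkl kernel, and
the representing measures are still positive, although the underlying generalized
translation is in general not. The purpose of this note is to give a simple reason
for this.

We first fix the setting. Let $R\subset\b R^N$, $N\geq 1$, be a reduced root system,
crystallographic or not, with positive subsystem $R_+$. The reflections $s_\alpha$,
$\alpha\in R$, generate a finite group $G$. For a $G$-invariant function
$k:R\to[0,\infty)$, the Dunkl operators \cite{D1} are
\[
T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}k(\alpha)\langle\alpha,\xi\rangle\,
\frac{f(x)-f(s_\alpha x)}{\langle\alpha,x\rangle}\qquad(\xi\in\b R^N).
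\]
We write $V_k$ for Dunkl's intertwining operator, $E_k$ for the Dunkl kernel and
$f(x*_ky)$ for the generalized translation; all three are recalled in
Section~\ref{S:Prelim}. Put
\[
\gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad \lambda=\gamma+\frac N2-1,\qquad
w_k(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)}.
\]
The spherical mean of $f\in C^\infty(\b R^N)$, due to Mejjaoli and Trim\`eche
\cite{MT}, is
\[
M_f(x,t)=\frac1{d_k}\int_{S^{N-1}}f(x*_kty)\,w_k(y)\,d\omega(y)
\qquad(x\in\b R^N,\ t\geq0),
\]
where $\omega$ is the surface measure (the counting measure if $N=1$) and
$d_k=\int_{S^{N-1}}w_k\,d\omega$. R\"osler \cite[Theorem 4.1]{R2} proved that
$M_f(x,t)$ is the integral of $f$ against a probability measure $\sigma^k_{x,t}$ on
the union of the closed balls with radius $t$ and centers $gx$, $g\in G$. As a
consequence,
\[
E_k(ix,z)\,j_\lambda(t|z|)=\int_{\b R^N}E_k(i\xi,z)\,d\sigma^k_{x,t}(\xi),
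\quad\text{where}\quad
j_\lambda(r)=\sum_{n=0}^\infty\frac{(-1)^n(r/2)^{2n}}{n!\,(\lambda+1)_n}.
\]
For the surrounding theory we refer to the surveys \cite{R3} and \cite{RV}.

The proof in \cite{R2}, which to our knowledge has remained the standard one, starts
from the positivity of $V_k$ \cite{R1} and has two parts. To obtain positivity of
$M_f$, one reduces to heat kernels by the Dunkl transform, expands $E_k$ into
$k$-spherical harmonics, and evaluates the resulting series by means of the
Funk--Hecke formula, Gegenbauer's addition theorem and the product formula for
$j_\lambda$. To locate the support, one converts a Darboux equation into a wave
equation by a Riemann--Liouville transform and proves an energy inequality. From the
first part, R\"osler also derives an explicit formula for the translates of radial
functions \cite[Section 5]{R2}. Thangavelu and Xu \cite[Section 3]{TX} indicate
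another route to that formula, again through spherical harmonics.

We proceed in the opposite order. We take R\"osler's explicit expression as the
\emph{definition} of a kernel $K_\phi$, without assuming that it has anything to do
with translation. Its sign and support are visible from the definition. The chain
rule shows that $K_\phi$ is annihilated by $T^x_\xi+T^y_\xi$, and an integration by
parts then gives
\[
\int_{\b R^N}K_\phi(x,y)f(y)\,w_k(y)\,dy
=d_k\int_0^\infty\phi(r^2)\,M_f(x,r)\,r^{2\lambda+1}dr.
\]
Both positivity and support follow by concentrating $\phi$ near $t^2$. Identities of
this type are known as consequences of \cite{R2}; see Hassine
\cite[Lemma 2.1]{H} and the volume means of Gallardo and Rejeb \cite{GR}. The
contribution of this note is the direct verification, which turns the identity into
a proof of the theorem.

Section~\ref{S:Prelim} lists the facts which we use; all of them are older than
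\cite{R2} and are also needed there. Section~\ref{S:Pos} contains the argument just
described, and R\"osler's theorem is deduced in Section~\ref{S:Main}. So that no
positivity statement has to be taken on trust, the appendix reproduces a recent
short proof \cite{JJLW} of the positivity of $V_k$.

\section{Preliminaries}\label{S:Prelim}

The space $C^\infty(\b R^N)$ carries its usual Fr\'echet topology. A superscript on
an operator names the variable in which it acts.

\subsection{Background on Dunkl operators}

The following facts are standard. For (1) see \cite{D3} or
\cite[Proposition 2.1]{R3}, and for (3) see \cite{D2} or \cite{R3}. Part (2) is due
to \cite{D2} on polynomials and to \cite{T1}, \cite{dJ} on smooth functions; it is
required already for the definition of $M_f$.

\begin{proposition}\label{P:basics}
\begin{enumerate}
\item[\rm(1)] The $T_\xi$ preserve $C^\infty(\b R^N)$ and $C_c^\infty(\b R^N)$, and
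for $h\in C_c^\infty(\b R^N)$, $f\in C^\infty(\b R^N)$,
\[ \int_{\b R^N}(T_\xi h)\,f\,w_k\,dy=-\int_{\b R^N}h\,(T_\xi f)\,w_k\,dy.\]
\item[\rm(2)] The intertwining operator $V_k$ is a linear homeomorphism of
$C^\infty(\b R^N)$ with $T_\xi V_k=V_k\partial_\xi$ and $V_kf(0)=f(0)$.
\item[\rm(3)] The kernel $E_k(x,z)=V_k(e^{\langle\,.\,,z\rangle})(x)$ extends
holomorphically to $\b C^N\times\b C^N$, and for $c\in\b C$, $g\in G$,
\[ E_k(x,z)=E_k(z,x),\quad E_k(cx,z)=E_k(x,cz),\quad E_k(gx,gz)=E_k(x,z).\]
\end{enumerate}
\end{proposition}

The positivity of $V_k$ (\cite{R1}, or Section~\ref{S:App}) means that for every
$x\in\b R^N$ there is a probability measure $\mu_x^k$ on the convex hull
$\operatorname{co}(Gx)$ with
\begin{equation}\label{E:mu}
V_kf(x)=\int f\,d\mu_x^k\qquad\text{for all }f\in C^\infty(\b R^N).
\end{equation}

If $F(p,x)$ is smooth on $\b R^m\times\b R^N$, then $p\mapsto F(p,\,.\,)$ is a smooth
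map into $C^\infty(\b R^N)$. As $V_k$ is linear and continuous, $V_k^xF$ is therefore
smooth in $(p,x)$, and $V_k^x$ commutes with derivatives in $p$. In particular,
Trim\`eche's translation \cite{T2},
\[
f(x*_ky)=V_k^xV_k^y\bigl[(V_k^{-1}f)(x+y)\bigr]\qquad(f\in C^\infty(\b R^N)),
\]
is smooth in $(x,y)$, and $M_f$ is continuous on $\b R^N\times[0,\infty)$. From
\eqref{E:mu} we also get
\begin{equation}\label{E:bound}
|f(x*_ky)|\leq\max\bigl\{|V_k^{-1}f(\xi)|:|\xi|\leq|x|+|y|\bigr\}.
\end{equation}

\subsection{Plane waves and their means}

For $z\in\b R^N$ put
\[ e_z(x)=E_k(ix,z)=V_k(e^{i\langle\,.\,,z\rangle})(x).\]
By Proposition~\ref{P:basics}(2), three properties of the ordinary exponentials pass
over to the $e_z$:
\begin{enumerate}
\item[(a)] $e_z(x*_ky)=e_z(x)e_z(y)$. In particular $M_1=1$, because $e_0=1$.
\item[(b)] A smooth function $F$ satisfies $T_\xi F=i\langle\xi,z\rangle F$ for all
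$\xi$ if and only if $F=F(0)e_z$.
\item[(c)] A continuous linear functional $\Lambda$ on $C^\infty(\b R^N)$ is
determined by the values $\Lambda(e_z)$, $z\in\b R^N$.
\end{enumerate}
Indeed, (a) is immediate, and the equations in (b) say that $h=V_k^{-1}F$ solves
$\partial_\xi h=i\langle\xi,z\rangle h$. The values in (c) form the Euclidean Fourier
transform of the compactly supported distribution $\Lambda\circ V_k$.

The next formula is well known, cf.\ \cite{D3}. It only serves to identify the
Bessel factor in the product formula.

\begin{lemma}\label{L:Bessel}
$M_{e_z}(x,t)=e_z(x)\,j_\lambda(t|z|)$ for all $x,z\in\b R^N$ and $t\geq 0$.
\end{lemma}

\begin{proof}
The mean $d_k^{-1}\int_{S^{N-1}}e_z(ty)w_k(y)\,d\omega(y)$ is even and entire in $t$.
It thus equals $m(t^2)$ for an entire function $m(s)=\sum m_ns^n$ with $m_0=1$, and
$M_{e_z}(x,t)=e_z(x)m(t^2)$ by (a). Let $T_1,\dots,T_N$ be the Dunkl operators in the
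coordinate directions, and let $\phi\in C_c^\infty(0,\infty)$. Since
$\sum_jT_j(y_j)=N+2\gamma$, we have
\[
\sum_jT_j^2\bigl[\phi(|y|^2)\bigr]=(L\phi)(|y|^2),\qquad
L\phi=4s\phi''+4(\lambda+1)\phi'=4s^{-\lambda}(s^{\lambda+1}\phi')'.
\]
Integrate this against $e_zw_k$ and use Proposition~\ref{P:basics}(1) twice. In polar
coordinates, the result reads
$\int_0^\infty(L\phi)\,m\,s^\lambda ds=-|z|^2\int_0^\infty\phi\,m\,s^\lambda ds$.
Hence $Lm=-|z|^2m$, that is, $4n(n+\lambda)m_n=-|z|^2m_{n-1}$ for $n\geq1$. This gives
$m(t^2)=j_\lambda(t|z|)$.
\end{proof}

\section{Positivity and support of spherical means}\label{S:Pos}

For $x\in\b R^N$ and $t\geq0$, consider the compact set
\[
A(x,t)=\bigl\{y\in\b R^N:\ \min_{g\in G}|y-gx|\leq t\leq\max_{g\in G}|y-gx|\bigr\}.
\]

\begin{theorem}\label{T:Pos}
If $f\in C^\infty(\b R^N)$ is real-valued and $f\geq0$ on $A(x,t)$, then
$M_f(x,t)\geq0$.
\end{theorem}

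For the proof, we attach to each $\phi\in C_c^\infty(\b R)$ the kernel
\[
K_\phi(x,y)=\int\phi\bigl(|x|^2+|y|^2-2\langle\eta,y\rangle\bigr)\,d\mu_x^k(\eta)
\qquad(x,y\in\b R^N).
\]
It is non-negative if $\phi$ is. The argument of $\phi$ is affine in $\eta$ and
equals $|y-gx|^2$ at $\eta=gx$. On $\operatorname{co}(Gx)$ it therefore lies between
the smallest and the largest of these numbers, so that
\begin{equation}\label{E:supp}
K_\phi(x,y)\neq0\ \Longrightarrow\ y\in A(x,r)\ \text{ for some $r\geq0$ with }
\phi(r^2)\neq0.
\end{equation}
In particular, $K_\phi(x,y)=0$ for $|y|>|x|+c$, where $c$ depends only on $\phi$.

\begin{lemma}\label{L:key}
\begin{enumerate}
\item[\rm(1)] $K_\phi$ is smooth, and $T_\xi^xK_\phi=-T_\xi^yK_\phi$ for all
$\xi\in\b R^N$.
\item[\rm(2)] For all $f\in C^\infty(\b R^N)$ and $x\in\b R^N$,
\begin{equation}\label{E:key}
\int_{\b R^N}K_\phi(x,y)f(y)\,w_k(y)\,dy
=d_k\int_0^\infty\phi(r^2)\,M_f(x,r)\,r^{2\lambda+1}dr.
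\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{E:mu}, we have $K_\phi(x,y)=H(|x|^2+|y|^2,x,y)$ with the smooth
function
\[ H(s,x,y)=V_k^x\bigl[\phi(s-2\langle x,y\rangle)\bigr].\]
Reflections preserve $|x|^2$, so the difference part of $T_\xi^x$ does not affect the
first argument of $H$. The chain rule and $T_\xi V_k=V_k\partial_\xi$ thus give
\begin{equation}\label{E:chain}
T_\xi^xK_\phi(x,y)
=\bigl(2\langle\xi,x\rangle\,\partial_sH+T_\xi^xH\bigr)\big|_{s=|x|^2+|y|^2}
=2\langle\xi,x-y\rangle\,K_{\phi'}(x,y).
\end{equation}
The image of $\mu_x^k$ under $\langle\,.\,,y\rangle$ and the image of $\mu_y^k$ under
$\langle\,.\,,x\rangle$ are measures on $\b R$ with the same Fourier transform
$u\mapsto E_k(x,iuy)=E_k(y,iux)$. They coincide, and hence $K_\phi$ and $K_{\phi'}$
are symmetric in $x$ and $y$. Exchanging the variables in \eqref{E:chain}, we find
$T_\xi^yK_\phi(x,y)=2\langle\xi,y-x\rangle K_{\phi'}(x,y)$, and (1) follows.

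(2) The right side of \eqref{E:key} is the integral
\[ \int_{\b R^N}\phi(|y|^2)\,f(x*_ky)\,w_k(y)\,dy \]
in polar coordinates. By \eqref{E:supp} and \eqref{E:bound}, both sides are
continuous linear functionals of $f$. According to (c) we may therefore take
$f=e_z$. Call the left side $F(x)$. Locally in $x$, the integration extends over a
fixed compact set, so $F$ is smooth and $T_\xi$ may be applied under the integral.
Part (1) and an integration by parts give
\begin{align*}
T_\xi F(x)&=-\int_{\b R^N}T_\xi^yK_\phi(x,y)\,e_z(y)\,w_k(y)\,dy\\
&=\int_{\b R^N}K_\phi(x,y)\,T_\xi e_z(y)\,w_k(y)\,dy=i\langle\xi,z\rangle F(x).
\end{align*}
Hence $F(x)=F(0)e_z(x)$ by (b). As $K_\phi(0,y)=\phi(|y|^2)$, this means that
\[ F(x)=\int_{\b R^N}\phi(|y|^2)\,e_z(x)e_z(y)\,w_k(y)\,dy.\]
By (a), this is the required identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Pos}]
Since $M_1=1$, we may add an arbitrarily small constant and assume that $f>0$ on
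$A(x,t)$. Then there is an $\varepsilon>0$ such that $f>0$ on $A(x,r)$ for all $r$ in
$I=\{r>0:|r-t|<\varepsilon\}$. Otherwise there would be $r_n\to t$ and
$y_n\in A(x,r_n)$ with $f(y_n)\leq0$, and the bounded sequence $(y_n)$ would
accumulate at a point of $A(x,t)$ where $f\leq0$.

Now let $\phi\geq0$ be any test function with support in $\{r^2:r\in I\}$. By
\eqref{E:supp}, the integrand on the left of \eqref{E:key} is non-negative. So the
right side is non-negative for all such $\phi$. The continuous function
$M_f(x,\,.\,)$ is therefore non-negative on the closure of $I$, which contains $t$.
\end{proof}

\begin{remark}
Lemma~\ref{L:key}(1) also gives back R\"osler's formula for the translates of the
radial function $\Phi(y)=\phi(|y|^2)$. Indeed, $K_\phi(-x,y)$ is annihilated by all
$T_\xi^x-T_\xi^y$. If we write it as $V_k^xV_k^yu(x,y)$, then $u$ is annihilated by
all $\partial_\xi^x-\partial_\xi^y$. Thus $u(x,y)=u(0,x+y)=(V_k^{-1}\Phi)(x+y)$, which
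says that $\Phi(x*_ky)=K_\phi(-x,y)$.
\end{remark}

\section{The radial product formula}\label{S:Main}

\subsection{Statement of the theorem}

We can now derive \cite[Theorem 4.1]{R2}, with a somewhat more precise bound on the
support.

\begin{theorem}\label{T:Main}
Let $x\in\b R^N$ and $t\geq0$. There is exactly one compactly supported probability
measure $\sigma_{x,t}^k$ on $\b R^N$ with
\begin{equation}\label{E:product}
E_k(ix,z)\,j_\lambda(t|z|)=\int_{\b R^N}E_k(i\xi,z)\,d\sigma_{x,t}^k(\xi)
\qquad\text{for all }z\in\b R^N.
\end{equation}
These measures have the following properties.
\begin{enumerate}
\item[\rm(1)] $M_f(x,t)=\int_{\b R^N}f\,d\sigma_{x,t}^k$ for all
$f\in C^\infty(\b R^N)$.
\item[\rm(2)] $\operatorname{supp}\sigma_{x,t}^k\subseteq A(x,t)\subseteq
\bigcup_{g\in G}\{\xi\in\b R^N:|\xi-gx|\leq t\}$.
\item[\rm(3)] The map $(x,t)\mapsto\sigma_{x,t}^k$ is weakly continuous.
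\item[\rm(4)] For $g\in G$, $r>0$ and every Borel set $B\subseteq\b R^N$,
\[ \sigma_{gx,t}^k(B)=\sigma_{x,t}^k(g^{-1}B),\qquad
\sigma_{rx,rt}^k(B)=\sigma_{x,t}^k(r^{-1}B).\]
\end{enumerate}
\end{theorem}

\begin{remark}
Every $\xi\in A(x,t)$ satisfies $\bigl||\xi|-|x|\bigr|\leq t\leq|\xi|+|x|$. So (2)
includes the further bound $|\xi|\geq\bigl||x|-t\bigr|$ on the support, which is
proved separately in \cite[Section 5]{R2}.
\end{remark}

\subsection{Proof of the theorem}

Let $f\in C^\infty(\b R^N)$ be real-valued, and let $c$ be the maximum of $|f|$ on
$A(x,t)$. Theorem~\ref{T:Pos}, applied to $c\pm f$, shows that
$-c\leq M_f(x,t)\leq c$. Thus $M_f(x,t)$ depends only on the restriction of $f$ to
$A(x,t)$. By the Weierstrass approximation theorem, $f\mapsto M_f(x,t)$ extends to a
linear functional on $C(A(x,t),\b R)$ which has norm $1$ and takes the value $1$ at
$f=1$. The Riesz representation theorem provides a probability measure
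$\sigma_{x,t}^k$ with properties (1) and (2). Choosing $f=e_z$ and using
Lemma~\ref{L:Bessel}, we obtain \eqref{E:product}. Uniqueness is a special case
of (c).

If $(x_n,t_n)\to(x,t)$, then all the $\sigma^k_{x_n,t_n}$ are carried by one ball.
Their moments converge to those of $\sigma_{x,t}^k$, by (1) and the continuity of
$M_f$. Another application of the Weierstrass theorem gives (3).

Finally, Proposition~\ref{P:basics}(3) and \eqref{E:product} show that
\[
\int_{\b R^N}E_k(irg\xi,z)\,d\sigma_{x,t}^k(\xi)
=E_k(ix,rg^{-1}z)\,j_\lambda(rt|z|)=E_k(irgx,z)\,j_\lambda(rt|z|).
\]
By uniqueness, the image of $\sigma_{x,t}^k$ under $\xi\mapsto rg\xi$ is
$\sigma_{rgx,rt}^k$. This proves (4). \qed

\section{Appendix: Positivity of the intertwining operator}\label{S:App}

We include a proof of \eqref{E:mu}. The result is due to R\"osler \cite{R1}. The
argument is that of Jiang, Jing, Liu and Wang \cite[Section 2.1]{JJLW}, with their
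Feynman--Kac formula written out jump by jump.

If $\gamma=0$, then $V_k$ is the identity and $\mu^k_x=\delta_x$. So let $\gamma>0$.
At the point $ux$ with $u>0$, the equation $T_xe_z=i\langle x,z\rangle e_z$ reads
\[
\frac d{du}\,e_z(ux)+\Bigl(\frac\gamma u-i\langle x,z\rangle\Bigr)e_z(ux)
=\frac1u\sum_{\alpha\in R_+}k(\alpha)\,e_z(us_\alpha x).
\]
Multiplication by $u^\gamma e^{i(1-u)\langle x,z\rangle}$ and integration over
$(0,1)$ lead to
\begin{equation}\label{E:step}
e_z(x)=\sum_{\alpha\in R_+}k(\alpha)\int_0^1e^{i(1-u)\langle x,z\rangle}\,
e_z(us_\alpha x)\,u^{\gamma-1}du.
\end{equation}
Choose independent random variables $U_1,\alpha_1,U_2,\alpha_2,\ldots$, where $U_n$
has density $\gamma u^{\gamma-1}$ on $(0,1)$ and $\alpha_n$ equals $\alpha\in R_+$
with probability $k(\alpha)/\gamma$. Put
\[
X_0=x,\qquad X_n=U_ns_{\alpha_n}X_{n-1},\qquad Y_n=\sum_{j=1}^n(1-U_j)X_{j-1}.
\]
Iterating \eqref{E:step}, we get
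$e_z(x)=\b E\bigl[e^{i\langle Y_n,z\rangle}e_z(X_n)\bigr]$ for all $n$. The products
$P_n=U_1\cdots U_n$, with $P_0=1$, decrease and have expectation
$(\gamma/(\gamma+1))^n$. They therefore tend to $0$ almost surely. As
$X_n\in P_n\,Gx$, it follows that $X_n\to0$ and that $Y_n$ converges to a convex
combination $Y$ of points of $Gx$, the weights being $P_{j-1}-P_j$. By bounded
convergence,
\[ e_z(x)=\b E\,e^{i\langle Y,z\rangle}\qquad\text{for all }z\in\b R^N.\]
Let $\mu_x^k$ be the law of $Y$. It has the same Fourier transform as the compactly
supported distribution $f\mapsto V_kf(x)$, and \eqref{E:mu} follows. \qed

\end{document}
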